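\documentclass[10pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1.3in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Cs}{\dot C^{\sigma}}
\newcommand{\Cpm}{\dot C^{\sigma}_{\pm}}
\DeclareMathOperator{\pv}{pv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal H\"older Estimates on Patches]{Optimal H\"older Estimates for\\ Singular Integral Operators on Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
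We determine how the piecewise $\Cs$ norm of a singular integral on a $C^{1+\sigma}$ domain depends on the domain, $0<\sigma<1$. For odd operators on the boundary we give a bound by one geometric quantity, which is attained on every domain by the Riesz transforms. For even operators acting on the characteristic function, we give a bound which is linear in the intrinsic H\"older seminorm of the normal and otherwise involves only the arc-chord constant $\kappa$. The factor is $\kappa^{\max\{3\sigma/(3+4\sigma),\,\sigma^2/(1+\sigma)\}}$ in the plane and $(\kappa/\log\kappa)^{\sigma/(1+\sigma)}$ in higher dimensions, and it is optimal for every nonzero smooth even kernel. This sharpens the estimates of Gancedo and Garc\'ia-Ju\'arez, which contain the surface area and an unspecified polynomial in the arc-chord and Lipschitz constants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

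\section{Introduction}

Let $D\subset\R^n$, $n\ge2$, be a bounded domain of class $C^{1+\sigma}$, $0<\sigma<1$, with boundary $\Gamma$ and characteristic function $1_D$. We study the functions
\begin{equation}\label{defT}
T(1_D)(x)=\pv\int_D K(x-y)\,dy,\qquad x\in\R^n\smallsetminus\Gamma,
\end{equation}
where $K$ is even, homogeneous of degree $-n$ and has mean zero on the unit sphere. We also study the boundary operators
\begin{equation}\label{defS}
S(f)(x)=\int_\Gamma k(x-y)f(y)\,dS(y),\qquad x\in\R^n\smallsetminus\Gamma,
\end{equation}
where $k$ is odd and homogeneous of degree $1-n$.

An even kernel has mean zero on every half sphere, and for this reason $T(1_D)$ is bounded. This fact underlies the global regularity of vortex patches \cite{Chemin,BC}. Moreover, $T(1_D)$ and $S(f)$ are H\"older continuous on each side of $\Gamma$ \cite{Depauw,MOV,MMV}. Mitrea, Mitrea and Verdera \cite{MMV} proved that this property of the Riesz transforms characterizes $C^{1+\sigma}$ domains. Their constant depends, in an unspecified way, on the diameter, the upper Ahlfors constant and the H\"older norm of the normal. The characterization was recently extended to general moduli of continuity in \cite{MMMM}, again with a constant depending on the domain.

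In free boundary problems the domain moves, and the form of the constant matters. Gancedo and Garc\'ia-Ju\'arez \cite{GG} proved, for higher-order Riesz kernels, that
\begin{align}
\|S(f)\|_{\Cpm}&\le C(1+|\Gamma|)\,P(\|D\|_*+\|D\|_{\Lip})\big(\|f\|_{C^\sigma}+\|f\|_{L^\infty}\|D\|_{\dot C^{1+\sigma}}\big),\label{GG1}\\
\|T(1_D)\|_{\Cpm}&\le C(1+|\Gamma|)\,P(\|D\|_*+\|D\|_{\Lip})\big(1+\|D\|_{\dot C^{1+\sigma}}\big).\label{GG2}
\end{align}
Here $\Cpm$ is the H\"older seminorm on the two sides of $\Gamma$, $P$ is a polynomial, and $\|D\|_*$ is the arc-chord constant of a parametrization. They note that an estimate similar to \eqref{GG2} appears in \cite{Depauw}. These bounds have been applied to viscous flows with discontinuous viscosity \cite{GG2,Zodji}. The dependence on $\|D\|_*$ is of particular interest, because free interfaces can self-intersect in finite time \cite{CCFGG}.

In this work we find the optimal form of both estimates. For $S$, all the dependence on the domain reduces to one quantity $\Theta(D)$, which multiplies only $\|f\|_{L^\infty}$. For the Riesz kernel, $\|S(1)\|_{\Cpm}$ is comparable to $\Theta(D)$ on every domain. For $T$ we prove
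\begin{equation}\label{intro}
\|T(1_D)\|_{\Cpm}\le C\,\Phi(\kappa)\,A,\qquad
\Phi(\kappa)=\begin{cases}
\kappa^{\max\{\frac{3\sigma}{3+4\sigma},\frac{\sigma^2}{1+\sigma}\}},& n=2,\\[4pt]
\Big(\dfrac{\kappa}{\log(e\kappa)}\Big)^{\frac{\sigma}{1+\sigma}},& n\ge3,
\end{cases}
\end{equation}
where $A$ is the H\"older seminorm of the normal with respect to the geodesic distance on $\Gamma$, and $\kappa$ is the arc-chord constant for that distance. For no nonzero kernel can $\Phi$ be replaced by a function of smaller order. The planar exponent changes regime at $\sigma=\sqrt3/2$. To our knowledge, the optimal dependence on $\kappa$ had not been determined before.

Some of the ingredients are known. The estimate near a single graph compares the domain with a half space and integrates a gradient bound; for arguments of this type see \cite{BC,MOV,CT,MMV}. The exponent $\sigma/(1+\sigma)$ in the bound for the angle between two disjoint $C^{1+\sigma}$ graphs is familiar from the theory of composite materials \cite{LV,DX,Dong}, where the constants depend on the number of subdomains. Our main task is to track the number of sheets of $\Gamma$ that cross a small ball, to bound it sharply in terms of $\kappa$, and to construct extremal domains. In the plane the count uses a variant of the theorem of Pestov and Ionin \cite{PI} that a Jordan curve of bounded curvature encloses a disc of definite size.

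Section \ref{sec:main} contains the statements. Section \ref{sec:S} describes $\Gamma$ locally as a stack of graphs and proves the result for $S$. Section \ref{sec:upper} proves \eqref{intro}, and Section \ref{sec:lower} shows that it is optimal. Section \ref{sec:cor} translates the bounds into the quantities of \cite{GG}.

\section{Main Results}\label{sec:main}

By a domain we mean a bounded open set $D$ which lies locally on one side of its boundary $\Gamma$, a compact embedded $C^{1+\sigma}$ hypersurface. We denote by $\nu$ the outer unit normal and by $|\cdot|$ the surface measure on $\Gamma$. The kernels $K$ and $k$ are as in \eqref{defT} and \eqref{defS}, real and smooth away from the origin. They need not be of polynomial type. Constants $c,C>0$ depend only on $n$, $\sigma$ and the kernel. The seminorm $\Cs$ always refers to the Euclidean distance, and
\[
\|u\|_{\Cpm}=\|u\|_{\Cs(D)}+\|u\|_{\Cs(\R^n\smallsetminus\overline D)}.
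\]
When this is finite, $u$ extends to $\Gamma$ from each side with the same seminorm.

We set
\[
r_D=\|\nu\|_{\Cs}^{-1/\sigma},\qquad
\Theta(D)=\sup_{x\in\R^n,\ r\ge r_D}\frac{|\Gamma\cap B(x,r)|}{r^{n-1+\sigma}},\qquad
M(D)=\sup_{x\in\R^n,\ r>0}\frac{|\Gamma\cap B(x,r)|}{r^{n-1}}.
\]

\begin{thm}\label{thmS}
For every domain $D$ and every $f\in C^\sigma(\Gamma)$,
\begin{equation}\label{Sup}
\|S(f)\|_{\Cpm}\le C\big(\|f\|_{\Cs}+\Theta(D)\|f\|_{L^\infty}\big).
\end{equation}
For the vector kernel $k(x)=x/|x|^n$, every domain satisfies
\begin{equation}\label{Slow}
\|S(1)\|_{\Cpm}\ge c\,\Theta(D).
\end{equation}
Moreover,
\begin{equation}\label{Theta}
c\|\nu\|_{\Cs}\le\Theta(D)\le C\,M(D)^{1-\sigma}\|\nu\|_{\Cs}.
\end{equation}
\end{thm}

The seminorm $\|\nu\|_{\Cs}$ mixes two effects, the bending of $\Gamma$ and the approach of different parts of $\Gamma$ to each other. To separate them, let $d_\Gamma$ be the geodesic distance on $\Gamma$ (infinite between different components), and define
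\[
A(D)=\sup_{p\ne q}\frac{|\nu(p)-\nu(q)|}{d_\Gamma(p,q)^\sigma},\qquad
\kappa(D)=\sup_{p\ne q}\frac{d_\Gamma(p,q)}{|p-q|}.
\]
For connected $\Gamma$ we have $A(D)\le\|\nu\|_{\Cs}\le\kappa(D)^\sigma A(D)$.

\begin{thm}\label{thmT}
Let $\Phi$ be as in \eqref{intro}.
\begin{enumerate}
\item Every domain satisfies $\|T(1_D)\|_{\Cpm}\le C\|\nu\|_{\Cs}$.
\item Every domain with connected boundary satisfies
\[
\|T(1_D)\|_{\Cpm}\le C\,\Phi(\kappa(D))\,A(D).
\]
\item If $K\not\equiv0$, then for every sufficiently large $\kappa$ there is a domain with connected boundary such that $\kappa(D)\le\kappa$ and
\[
\|T(1_D)\|_{\Cpm}\ge c\,\Phi(\kappa)\,A(D).
\]
\end{enumerate}
\end{thm}

For a planar curve parametrized by arc length, $\kappa(D)=\|D\|_*$, $A(D)=\|D\|_{\dot C^{1+\sigma}}$ and $\|D\|_{\Lip}=1$. Thus $\Phi(\|D\|_*)$ is the optimal replacement for the factor $(1+|\Gamma|)P$ in \eqref{GG2}.

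We now state the consequences for general parametrizations. Let $\Gamma$ be covered by charts $Z:V_j\to\Gamma$ with $V_j\subset\R^{n-1}$ convex. As in \cite{GG}, let $\|D\|_*$, $\|D\|_{\Lip}$ and $\|D\|_{\dot C^{1+\sigma}}$ be the suprema, over $\alpha\neq\beta$ in a common chart, of
\[
\frac{|\alpha-\beta|}{|Z(\alpha)-Z(\beta)|},\qquad
\frac{|Z(\alpha)-Z(\beta)|}{|\alpha-\beta|},\qquad
\frac{|\nabla Z(\alpha)-\nabla Z(\beta)|}{|\alpha-\beta|^\sigma},
\]
respectively. Let $\eta>0$ be such that each set $\Gamma\cap B(p,\eta)$, $p\in\Gamma$, lies in one chart. Such a radius is also fixed in \cite[Section 3.1]{GG}, where the dependence on it is left implicit.

\begin{cor}\label{cor}
Let $\mathcal N=\|D\|_*^{1+\sigma}\|D\|_{\dot C^{1+\sigma}}+\eta^{-\sigma}$. Then $\|T(1_D)\|_{\Cpm}\le C\mathcal N$ and
\[
\|S(f)\|_{\Cpm}\le C\|f\|_{\Cs}+C\Big(\big(\|D\|_*\|D\|_{\Lip}\big)^{(n-1)(1-\sigma)}\mathcal N+\eta^{1-n-\sigma}|\Gamma|\Big)\|f\|_{L^\infty}.
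\]
If $n=2$ and $\Gamma$ is given by a single parametrization $Z$ on a circle, with $|\alpha-\beta|$ the distance along the circle, then
\begin{align*}
\|T(1_D)\|_{\Cpm}&\le C\|D\|_*^{1+\sigma}\|D\|_{\dot C^{1+\sigma}},\\
\|S(f)\|_{\Cpm}&\le C\big(\|f\|_{\Cs}+\|D\|_*^{1+\sigma}\|D\|_{\dot C^{1+\sigma}}\|f\|_{L^\infty}\big).
\end{align*}
\end{cor}

In the last two bounds, $1+\sigma$ is the only power of $\|D\|_*$ compatible with dilations of $D$.

\section{Proof of Theorem \ref{thmS}}\label{sec:S}

The estimates in Theorems \ref{thmS} and \ref{thmT} are invariant under dilations, so we may always normalize $A(D)\le1$. We write $y=(y',y_n)\in\R^{n-1}\times\R$.

\subsection{Structure of the boundary.}

\begin{lemma}\label{sheets}
Assume $A(D)\le1$. Put $\rho=100^{-1/\sigma}$, $\rho_0=\rho/4$ and $\rho_1=\rho/2000$. For each $x_0\in\R^n$ there are orthonormal coordinates centered at $x_0$ and functions $\phi_1<\dots<\phi_N$ on $\{|y'|<\rho_0\}$, $N\geq0$, such that
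\[
|\nabla\phi_j|\le\tfrac14,\qquad \|\nabla\phi_j\|_{\Cs}\le C,
\]
and the graphs $G_j$ of the $\phi_j$ lie in $\Gamma$, meet $B(x_0,\rho_1)$ and cover $\Gamma\cap B(x_0,\rho_1)$.
\end{lemma}

\begin{proof}
Let $p\in\Gamma$. On the geodesic ball $\mathcal B$ of center $p$ and radius $\rho$ we have $|\nu-\nu(p)|\le1/100$. Let $e$ be a unit vector at an angle at most $1/5$ from $\pm\nu(p)$. Near each of its points, $\mathcal B$ is a graph over $e^\perp$ of slope at most $1/4$. Since $\Gamma$ is compact, every segment in $e^\perp$ of length less than $\rho/2$ starting at the projection of $p$ lifts to a curve in $\Gamma$ starting at $p$. The lift has length less than $\rho$, so it stays in $\mathcal B$. These lifts form a graph $G(p,e)\subset\mathcal B$ over a disc of radius $\rho/2$. On this graph $d_\Gamma$ is comparable to the horizontal distance, so the gradient has $\Cs$ seminorm at most $C$. If $e=\nu(p)$, the slope is at most $1/50$.

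We claim that the normal lines at $p,q\in\Gamma$ form an angle at most $1/5$ if $|p-q|<\rho/1000$. Otherwise there is a unit tangent vector $\tau$ at $q$ with $\tau\cdot\nu(p)>\sin(1/5)$. The graph $G(q,\nu(q))$ contains a curve $\gamma(t)$, $|t|\le\rho/4$, with $\gamma(0)=q$ and $|\dot\gamma-\tau|\le1/50$. The height of $\gamma(t)$ above $G(p,\nu(p))$ has derivative larger than $1/10$, and its modulus at $t=0$ is less than $\rho/500$. Hence $\gamma\subset\Gamma$ crosses $G(p,\nu(p))\subset\Gamma$ transversally, which is impossible.

If $B(x_0,\rho_1)$ contains a point $p\in\Gamma$, take $e_n=\nu(p)$ and restrict the graphs $G(q,e_n)$, $q\in\Gamma\cap B(x_0,\rho_1)$, to $|y'|<\rho_0$. Since $\Gamma$ is embedded, any two of them are equal or disjoint. They are finite in number because $|\Gamma|<\infty$.
\end{proof}

We fix such a \emph{chart} at each $x_0$ and call the $G_j$ its \emph{sheets}. Let $\epsilon_j=\pm1$ be the sign of $\nu\cdot e_n$ on $G_j$, and let
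\[
E_j=\{|y'|<\rho_0,\ -\rho_0<y_n<\phi_j(y')\}.
\]
The following properties hold for $0<r\le\rho_1$.
\begin{itemize}
\item[(P1)] The sheets meeting $B(x_0,r)$ have consecutive indices and satisfy $|\phi_j(0)|<2r$. This follows from the convexity of the ball and the bound on the slopes.
\item[(P2)] $\epsilon_{j+1}=-\epsilon_j$. Indeed, a segment in $B(x_0,\rho_1)$ from $G_j$ to $G_{j+1}$ has a subsegment joining these sheets whose interior lies strictly between them, and hence off $\Gamma$. Consequently $|\nu(p)-\nu(q)|>1$ and $d_\Gamma(p,q)>1$ for $p\in G_j$, $q\in G_{j+1}$.
\item[(P3)] The function $w=1_D-\sum_j\epsilon_j1_{E_j}$, with the sum over the sheets meeting $B(x_0,r)$, is constant a.e. in $B(x_0,r)$, because its distributional gradient vanishes there. Also $|w|\le2$ in $\R^n$, because the $E_j$ are nested and the signs alternate.
\end{itemize}

\subsection{Regularity near one sheet.}

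The Fourier multiplier of $T$ is given on the unit sphere by
\[
\widehat K(\xi)=-\int_{\Sph}K(\omega)\log|\omega\cdot\xi|\,d\omega,
\]
see \cite[Chapter II, \S4.2]{Stein70}. It is smooth, and it is nonconstant unless $K\equiv0$. For $\zeta\in\R^{n-1}$ we put $\mu(\zeta)=\widehat K\big((-\zeta,1)/\sqrt{1+|\zeta|^2}\big)$.

\begin{lemma}\label{one}
Let $0<\rho_0\le1$, and let $\phi$ be defined on $\{|y'|<\rho_0\}$ with $|\phi(0)|\le\rho_0/10$, $|\nabla\phi|\le1/4$ and $\|\nabla\phi\|_{\Cs}\le C_0$. Let $G$ be its graph and $E=\{|y'|<\rho_0,\ -\rho_0<y_n<\phi(y')\}$. Let $U^\pm$ be the parts of $U=B(0,\rho_0/10)$ above and below $G$. Then, with constants depending also on $\rho_0$ and $C_0$:
\begin{itemize}
\item[(a)] $S_Gf(x)=\int_Gk(x-y)f(y)\,dS(y)$ satisfies $\|S_Gf\|_{C^\sigma(U^\pm)}\le C\|f\|_{C^\sigma(G)}$;
\item[(b)] $T(1_E)(x)=\mu(\nabla\phi(x'))1_E(x)+R(x)$ in $U\smallsetminus G$, where $\|R\|_{\Cs(U)}\le C$.
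\end{itemize}
\end{lemma}

\begin{proof}
Let $|x'|<\rho_0/10$, $|x_n|\le\rho_0/2$ and $t=|x_n-\phi(x')|>0$. Write
\[
Y=(y',\phi(y')),\qquad Y_0=(y',\phi(x')+\nabla\phi(x')\cdot(y'-x')).
\]
Then $|Y-Y_0|\le C|y'-x'|^{1+\sigma}$, and every point of the segment $[Y,Y_0]$ is at distance at least $c(t+|y'-x'|)$ from $x$.

\emph{Gradient of $S_Gf$.} The integral of $\nabla k$ over a hyperplane not containing the origin is zero. For tangential derivatives this is clear. For the normal derivative, rotate the hyperplane to $\{(v,d):v\in\R^{n-1}\}$. Euler's identity gives $d\,\partial_nk(v,d)=-\dv_v(v\,k(v,d))$. The flux of $v\,k(v,d)$ through a large sphere tends to $\int_{|v|=1}k(v,0)$, which is zero because $k$ is odd.

With $g(y')=f(Y)\sqrt{1+|\nabla\phi(y')|^2}$ we therefore have
\[
\nabla S_Gf(x)=\int_{|y'|<\rho_0}\nabla k(x-Y)g(y')\,dy'-g(x')\int_{\R^{n-1}}\nabla k(x-Y_0)\,dy'.
\]
Since $|y'-x'|\ge c$ for $|y'|\ge\rho_0$, it follows that
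\begin{equation}\label{gradS}
|\nabla S_Gf(x)|\le C\|f\|_{C^\sigma}\int_{\R^{n-1}}\frac{|y'-x'|^\sigma}{(t+|y'-x'|)^n}\,dy'\le C\|f\|_{C^\sigma}\,t^{\sigma-1}.
\end{equation}

\emph{Gradient of $T(1_E)$.} If $B$ is a ball centered at $x$, then $\nabla T(1_B)(x)=0$ and $\int_{B^c}\nabla K(x-y)\,dy=0$ by symmetry. Hence
\[
\nabla T(1_E)(x)=\int\nabla K(x-y)\big(1_E(y)-1_E(x)\big)\,dy.
\]
Let $\Pi$ be the half space below the tangent plane $\{Y_0\}$. The same integral with $\Pi$ in place of $E$ vanishes. Indeed, by the divergence theorem it is a multiple of $\int_{\partial\Pi}K(x-y)\,dS(y)$, which is a multiple of the integral of $K$ over a half sphere. We have $1_\Pi(x)=1_E(x)$. The symmetric difference of $E$ and $\Pi$ is covered by the segments $[Y,Y_0]$ and a set at distance at least $\rho_0/2$ from $x$. Thus
\begin{equation}\label{gradT}
|\nabla T(1_E)(x)|\le C+C\int_{\R^{n-1}}\frac{|y'-x'|^{1+\sigma}}{(t+|y'-x'|)^{n+1}}\,dy'\le Ct^{\sigma-1}.
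\end{equation}

\emph{H\"older bounds.} Given $x,z\in U^\pm$ with $h=|x-z|$, join them by the polygonal path with vertices $x$, $x\pm2he_n$, $z\pm2he_n$, $z$. On the middle segment $t\ge h/2$. Integration of \eqref{gradS} and \eqref{gradT} along the path bounds the $\Cs(U^\pm)$ seminorms of $S_Gf$ and $T(1_E)$. Integrating \eqref{gradS} vertically from $(x',\pm\rho_0/2)$ bounds $|S_Gf|$. This proves (a).

\emph{The jump.} Let $p\in G\cap U$, let $\xi$ be the upward unit normal at $p$, and let $\Pi$ be the half space below the tangent plane at $p$. Put $x=p\pm te_n$ and $b=\rho_0/4$, and let $t\to0^+$. The function $1_E-1_{\Pi\cap B(p,b)}$ is supported in a set on which $|y-p|^{-n}$ is integrable and $|x-y|\ge c|y-p|$. By dominated convergence, its image under $T$ has the same limit from both sides. Replacing $B(p,b)$ by $B(x,b)$ produces an error $O(t)$. If $x\notin\Pi$ and $d=\dist(x,\partial\Pi)$, polar coordinates and the cancellation on half spheres give
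\[
T(1_{\Pi\cap B(x,b)})(x)=\int_{\omega\cdot\xi<0}K(\omega)\log\max\{|\omega\cdot\xi|,d/b\}\,d\omega\longrightarrow-\tfrac12\widehat K(\xi).
\]
For $x\in\Pi$ the limit is $\frac12\widehat K(\xi)$, by passing to the complement in $B(x,b)$. So the function $R$ in (b) is continuous across $G$. Its seminorms on $U^+$ and $U^-$ are at most $C$, and (b) follows because $U$ is convex.
\end{proof}

\subsection{Regularity of $S(f)$.}\label{sub:S}

Normalize $\|\nu\|_{\Cs}=1$, so that $r_D=1$ and $A(D)\le1$. By (P2), every chart has at most one sheet. Covering with balls of radius $\rho_1$ gives $|\Gamma\cap B(x,r)|\le Cr^n$ for $r\ge1$. The geometric mean of this bound and of $M(D)r^{n-1}$, with weights $\sigma$ and $1-\sigma$, gives the upper bound in \eqref{Theta}. The lower bound holds because $|\Gamma\cap B(p,1)|\ge c$ for $p\in\Gamma$.

Write $\Theta=\Theta(D)\geq c$. Summing over dyadic annuli, for $r\ge\rho_1$ we get
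\begin{equation}\label{dyadic}
\int_{\Gamma\cap\{\rho_1\le|x-y|\le r\}}\frac{dS(y)}{|x-y|^{n-1}}\le C\Theta r^\sigma,\qquad
\int_{\Gamma\cap\{|x-y|\ge r\}}\frac{dS(y)}{|x-y|^{n}}\le C\Theta r^{\sigma-1}.
\end{equation}
Let $x,z$ lie on the same side of $\Gamma$ and let $h=|x-z|$. Let $G$ be the sheet of the chart at $x$, possibly empty. The rest of $\Gamma$ lies outside $B(x,\rho_1)$.

If $h<\rho_1/2$, then $x$ and $z$ are on the same side of $G$ by (P3). Lemma \ref{one}(a) and \eqref{dyadic} give
\[
|S(f)(x)-S(f)(z)|\le C\|f\|_{C^\sigma}h^\sigma+C\Theta\|f\|_{L^\infty}h.
\]
If $h\ge\rho_1/2$, let $B=B(x,4h)$. The bound for $|S_Gf|$ and the first inequality in \eqref{dyadic} give
\[
|S(f1_B)(x)|\le C\|f\|_{C^\sigma}+C\Theta\|f\|_{L^\infty}h^\sigma.
\]
The same holds at $z$, using the chart at $z$. The second inequality in \eqref{dyadic} gives
\[
|S(f1_{B^c})(x)-S(f1_{B^c})(z)|\le C\Theta\|f\|_{L^\infty}h^\sigma.
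\]
In both cases \eqref{Sup} follows.

\subsection{The lower bound.}

We keep the normalization. Let $k(x)=x/|x|^n$, $u=S(1)$ and $b=\|u\|_{\Cpm}$. The classical jump relation for the gradient of the single layer potential says that the exterior and interior traces satisfy $u_e-u_i=|\Sph|\,\nu$. Hence $b\ge|\Sph|$.

Let $r\ge1$ and $p\in\Gamma\cap B(x,r)$. In $B(x,2r)\smallsetminus\Gamma$ we have
\[
|u-u_i(p)|\le|\Sph|+b(3r)^\sigma\le Cbr^\sigma.
\]
The distribution $\dv u$ is $|\Sph|$ times the surface measure of $\Gamma$. Take a cut-off $\chi\ge0$ equal to $1$ on $B(x,r)$, supported in $B(x,2r)$, with $|\nabla\chi|\le C/r$. Then
\[
|\Sph|\,|\Gamma\cap B(x,r)|\le-\int\nabla\chi\cdot(u-u_i(p))\le Cb\,r^{n-1+\sigma}.
\]
This is \eqref{Slow}. \qed

\section{Proof of Theorem \ref{thmT}: upper bounds}\label{sec:upper}

Throughout this section $A(D)\le1$. For $0<r\le\rho_1$, let $N(r)$ be the maximum over $x_0$ of the number of sheets of the chart at $x_0$ that meet $B(x_0,r)$.

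\subsection{Regularity near several sheets.}

\begin{prop}\label{many}
Suppose that $0<r\le\rho_1$ and $N(r)r^\sigma\le C_1$. Let $x,z$ lie on the same side of $\Gamma$ and let $h=|x-z|$. Then, with $C$ depending also on $C_1$,
\begin{equation}\label{manyeq}
|T(1_D)(x)-T(1_D)(z)|\le C\Big(\frac hr\Big)^\sigma+C\big(N(2h)h^\sigma\big)^{\frac1{1+\sigma}},
\end{equation}
where the last term is present only if $h<r/2$ and $N(2h)\ge2$.
\end{prop}

\begin{proof}
Use the chart at $x$ and the decomposition (P3) in $B(x,r)$. Since $w$ is bounded by $2$ and constant in this ball, $|\nabla Tw|\le C/r$ in $B(x,r/2)$. Let $z\in B(x,r/2)\smallsetminus\Gamma$, for the moment on either side of $\Gamma$. Applying Lemma \ref{one}(b) to each $E_j$, we get
\[
T(1_D)(x)-T(1_D)(z)=\sum_j\epsilon_j\,\mu(\nabla\phi_j(0))\big(1_{E_j}(x)-1_{E_j}(z)\big)+O\Big(\frac hr+N(r)h^\sigma\Big).
\]
The error is $O((h/r)^\sigma)$.

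The indices for which $1_{E_j}(x)-1_{E_j}(z)\ne0$ form an interval $J$, on which this difference is constant. The corresponding sheets cross the segment $[x,z]$. Hence $\#J\le N(2h)$, and $|\phi_j(0)|\le2h$ for $j\in J$. By (P2) and (P3), $\#J$ is even exactly when $x$ and $z$ are on the same side of $\Gamma$.

The function $g_j=\phi_{j+1}-\phi_j$ is positive, so
\[
0<g_j(0)-s|\nabla g_j(0)|+Cs^{1+\sigma}\qquad\text{for }0<s<\rho_0.
\]
The choice $s=\frac{\rho_0}2g_j(0)^{1/(1+\sigma)}$ gives $|\nabla g_j(0)|\le Cg_j(0)^{\sigma/(1+\sigma)}$. Now group the indices of $J$ in consecutive pairs. The signs alternate and $\mu$ is Lipschitz, so by H\"older's inequality the pairs contribute at most
\[
C\sum_{j,j+1\in J}g_j(0)^{\frac\sigma{1+\sigma}}\le C(\#J)^{\frac1{1+\sigma}}h^{\frac\sigma{1+\sigma}}.
\]
This proves \eqref{manyeq} for $h<r/2$.

If $\#J$ is odd, there is one more term, bounded by $\|\mu\|_{L^\infty}$. Since $N(2h)h^\sigma\le C_1$, we conclude that $|T(1_D)(x)-T(1_D)(z)|\le C$ for all $z\in B(x,r/2)\smallsetminus\Gamma$. So at every point off $\Gamma$, the value of $T(1_D)$ differs by at most $C$ from its average over the ball of radius $r/2$ around that point.

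The operator $T$ maps $L^\infty$ boundedly into $BMO$ \cite[Chapter IV]{Stein93}. Therefore the averages of $T(1_D)$ over $B(x,r/2)$ and $B(z,r/2)$ differ by at most $C\log(2+h/r)$. For $h\ge r/2$ this is at most $C(h/r)^\sigma$, which finishes the proof.
\end{proof}

If $\|\nu\|_{\Cs}=1$, then $N(\rho_1)\le1$, as in Section \ref{sub:S}. Proposition \ref{many} with $r=\rho_1$ proves Theorem \ref{thmT}(1).

\subsection{The number of sheets.}

From now on $\Gamma$ is connected and $\kappa=\kappa(D)$.

\begin{prop}\label{count}
Let $0<r\le\rho_1/10$ and suppose that $N=N(r)\ge2$. Then $\kappa r\ge1/4$ and
\[
N\log N\le C\kappa r.
\]
If $n=2$, then $N\le C(\kappa r)^{3/4}$.
\end{prop}

\begin{proof}
Take a chart in which $N$ sheets meet $B(x_0,r)$. Number them from $1$ to $N$ and put $p_j=(0,\phi_j(0))$. By (P1), the segments $I_j=[p_j,p_{j+1}]$ have total length less than $4r$ and meet $\Gamma$ only at their endpoints. By (P2), $1<d_\Gamma(p_j,p_{j+1})\le\kappa|I_j|$. Hence $\kappa r\ge1/4$, and we may assume $N\ge6$.

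The segments lie alternately in $\overline D$ and outside $D$, so at least $N/3$ of them lie in $\overline D$. Fewer than $N/6$ are longer than $24r/N$. Thus there is a set $J$ of at least $N/6$ indices such that
\[
I_j\subset\overline D,\qquad 1<d_\Gamma(p_j,p_{j+1})\le L:=\frac{24\kappa r}N\qquad(j\in J).
\]
It suffices to show that $\#J\le e^{CL}$, and that $\#J\le CL^3$ if $n=2$.

\medskip
\noindent\textbf{Step 1: Any dimension.}
Let $p,q\in\Gamma$ with $|p-q|<\rho_1/2$. Let $\Gamma_p$ be the component of $\Gamma\cap B(p,\rho_1/2)$ containing $p$. In any chart centered within $\rho_1/2$ of $p$, it is the intersection of one sheet with this ball. Being a graph of slope at most $1/4$ through the center, it cuts the ball into two components. Define $\side(p,q)$ to be $0$ if $q\in\Gamma_p$, to be $1$ if $q$ is in the component into which $\nu(p)$ points, and to be $-1$ otherwise. In such a chart,
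\begin{equation}\label{side}
\side(p,q)=\epsilon_a\sign(b-a)\qquad\text{if }p\in G_a,\ q\in G_b.
\end{equation}
In particular, $\side$ is locally constant on its domain of definition.

For $j\in J$ choose a $1$-Lipschitz path $\gamma_j:[0,L]\to\Gamma$ from $p_j$ to $p_{j+1}$. Divide $\R^n$ into a grid of cubes of side $\tau=\rho_1/(10n)$. Call the \emph{itinerary} of $j$ the sequence of cubes containing $\gamma_j(0),\gamma_j(\tau),\gamma_j(2\tau),\dots$ There are at most $C$ choices for the first cube and $3^n$ for each following one. So there are at most $e^{CL}$ itineraries.

Suppose that $j<l$ in $J$ have the same itinerary. Then $|\gamma_j(t)-\gamma_l(t)|\le(\sqrt n+2)\tau<\rho_1/2$ for all $t$, so $\side(\gamma_j(t),\gamma_l(t))$ is constant. By \eqref{side} it equals $\epsilon_j$ at $t=0$ and $\epsilon_{j+1}=-\epsilon_j$ at $t=L$, a contradiction. Hence $\#J\le e^{CL}$.

\medskip
\noindent\textbf{Step 2: The plane.}
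Now $\Gamma$ is a Jordan curve, and the $I_j$, $j\in J$, are disjoint crosscuts of $D$. Let $\gamma_j$ be a shortest arc of $\Gamma$ from $p_j$ to $p_{j+1}$, and let $P_j\subset D$ be the region bounded by $\gamma_j\cup I_j$. We claim that
\begin{equation}\label{disc}
P_j\text{ contains a disc of radius }\rho_1/2.
\end{equation}
Every point of $I_j$ is within $2r<\rho_1/2$ of $\Gamma$. So it is enough to find $x\in P_j$ with $\dist(x,\Gamma)\ge\rho_1$.

Suppose that there is none. Regard $\nu$ as a complex number and define
\[
Q(x)=\int_\Gamma(\rho_1-|x-y|)_+\,\nu(y)^2\,dS(y),\qquad x\in\overline{P_j}.
\]
Let $\theta=\arctan(1/4)<\pi/8$. By Lemma \ref{sheets}, the normal lines at the points of $\Gamma\cap B(x,\rho_1)$ are all within an angle $\theta$ of one line. Hence $Q(x)\ne0$, and the square roots of $Q(x)$ are within an angle $2\theta$ of each of these normal lines. Since $\overline{P_j}$ is a closed topological disc, $Q$ has a continuous square root $X$ on it.

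Along $\gamma_j$, the scalar product $X\cdot\nu$ does not vanish, so it has constant sign. Along $I_j$, the vector $X$ is within $2\theta$ of the normal line at $p_j$, hence within $3\theta$ of the vertical line. So $X\cdot e_2$ has constant sign on $I_j$. As $4\theta<\pi/2$, the sign of $X\cdot\nu$ is $\epsilon_j\sign(X\cdot e_2)$ at $p_j$ and $\epsilon_{j+1}\sign(X\cdot e_2)$ at $p_{j+1}$. These signs are opposite, and this contradiction proves \eqref{disc}.

The endpoints of disjoint crosscuts do not interlace, and each $\gamma_j$ has at most half the length of $\Gamma$. Therefore any two of the arcs $\gamma_j$ are nested or disjoint. The minimal arcs bound disjoint regions $P_j\subset B(x_0,L+2r)$. By \eqref{disc}, there are at most $CL^2$ of them.

A path in $\Gamma$ between two different points $p_a,p_b$ must leave $B(x_0,\rho_1)$. So the lengths of two different nested arcs differ by at least $\rho_1$. The arcs containing a given minimal arc form a chain, which therefore has at most $CL$ elements. Every arc contains a minimal one, so $\#J\le CL^3$.
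\end{proof}

\subsection{Conclusion.}

Normalize $A(D)=1$ and define
\begin{align*}
\psi(t)&=t^{3/4},& r&=\tfrac{\rho_1}{10}\,\kappa^{-\frac3{3+4\sigma}}&&\text{if }n=2,\\
\psi(t)&=\frac t{\log(e+t)},& r&=\tfrac{\rho_1}{10}\Big(\frac\kappa{\log(e\kappa)}\Big)^{-\frac1{1+\sigma}}&&\text{if }n\ge3.
\end{align*}
By Proposition \ref{count}, if $s\le r$ and $N(s)\ge2$, then $s\ge1/(4\kappa)$ and $N(s)\le C\psi(\kappa s)$. We also have $\psi(\kappa r)\le Cr^{-\sigma}$. For $n\ge3$ this uses $\log(e+\kappa r)\ge c\log(e\kappa)$. Thus $N(r)r^\sigma\le C$, and Proposition \ref{many} gives
\[
\|T(1_D)\|_{\Cpm}\le Cr^{-\sigma}+C\sup_{1/(4\kappa)\le s\le r}\big(\psi(\kappa s)\,s^{-\sigma^2}\big)^{\frac1{1+\sigma}}.
\]
At $s=r$ the quantity in the supremum is at most $Cr^{-\sigma}$.

If $n\ge3$, then $\psi(t)t^{-\sigma^2}$ is comparable to an increasing function of $t$. The right-hand side is therefore at most $Cr^{-\sigma}\le C\Phi(\kappa)$.

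If $n=2$, the quantity in the supremum is a power of $s$, so it is largest at an endpoint. The two endpoints give $C\kappa^{3\sigma/(3+4\sigma)}$ and $C\kappa^{\sigma^2/(1+\sigma)}$. This proves Theorem \ref{thmT}(2). \qed

\section{Proof of Theorem \ref{thmT}: optimality}\label{sec:lower}

Let $N$ be even and $\delta>0$. We say that a domain $D_0$ with connected boundary $\Gamma_0$ is an \emph{$(N,\delta)$-laminate} if
\begin{itemize}
\item its normal is $C_0$-Lipschitz with respect to $d_{\Gamma_0}$;
\item in suitable coordinates, $\Gamma_0\cap\{|y'|<1,\ |y_n|<1\}$ consists of $N$ horizontal discs at heights $0\le t_1<\dots<t_N\le C_0N\delta$, with $t_{j+1}-t_j\ge\delta$.
\end{itemize}
Here $C_0$ is a dimensional constant, fixed by the constructions below. We first show that a laminate can be perturbed so that $T(1_D)$ has large seminorm. Then we build laminates with small arc-chord constant.

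\subsection{Perturbation of a laminate.}

\begin{lemma}\label{wiggle}
Let $K\not\equiv0$. There is $c_0>0$ with the following property. If $D_0$ is an $(N,\delta)$-laminate and $2\le N\le c_0\delta^{-\sigma/(1+\sigma)}$, then there is a domain $D$ with connected boundary such that
\[
A(D)\le C,\qquad \kappa(D)\le3\kappa(D_0),\qquad \|T(1_D)\|_{\Cpm}\ge c\,N^{1-\sigma}\delta^{-\frac{\sigma^2}{1+\sigma}}.
\]
\end{lemma}

\begin{proof}
Since $\widehat K$ is not constant, we can rotate $D_0$ so that $\nabla\mu(0)\ne0$ in the coordinates of the laminate. Fix $g\in C_c^\infty(\{|y'|<1\})$ with $|g|,|\nabla g|\le1/4$, $g(0)=0$ and $\nabla\mu(0)\cdot\nabla g(0)>0$. Put $\ell=\delta^{1/(1+\sigma)}$. The hypothesis reads $N\delta\le c_0\ell$, and it forces $\ell$ to be small if $c_0$ is small.

For each even $j$, replace the $j$-th disc by the graph of
\[
\phi_j(y')=t_j+\delta g(y'/\ell).
\]
Note that $\nabla\phi_j=\ell^\sigma(\nabla g)(y'/\ell)$ has $\Cs$ seminorm at most $C$. We obtain a domain $D_1$. The vertical displacement from $\Gamma_0$ to $\partial D_1$ is at most $\delta/4$, so it is $\frac12$-Lipschitz on $\Gamma_0$ for the Euclidean distance. Hence $\kappa(D_1)\le3\kappa(D_0)$. The normal changes by a function of size $C\ell^\sigma$ and intrinsic Lipschitz constant $C\ell^{\sigma-1}$. Hence $A(D_0),A(D_1)\le C$.

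Let $E_j^0$ and $E_j^1$ be the sets of Lemma \ref{one}, with $\rho_0=1/2$, for the functions $t_j$ and $\phi_j$. All even discs have the same orientation, so
\[
1_{D_1}-1_{D_0}=\pm\sum_{j\text{ even}}\big(1_{E_j^1}-1_{E_j^0}\big).
\]
Take $x=-\delta e_n$ and $z=(t_N+\delta)e_n$. Since $N$ is even, these points are on the same side of the boundary for both domains. Also $h=|x-z|\le CN\delta\le Cc_0\ell$. Put $u=T(1_{D_1})-T(1_{D_0})$. By Lemma \ref{one}(b),
\[
|u(x)-u(z)|\ge\frac N2\Big(\mu(\ell^\sigma\nabla g(0))-\mu(0)-Ch^\sigma\Big)\ge cN\ell^\sigma,
\]
provided $c_0$ is small. Dividing by $h^\sigma\le C(N\delta)^\sigma$, we see that one of $D_0$, $D_1$ has the required property.
\end{proof}

\subsection{Construction of laminates.}

\begin{lemma}\label{laminate}
Let $L\ge2$ be even. Let $N=2L^3$ if $n=2$, and $N=2^L$ if $n\ge3$. If $N\delta\le c$, there is an $(N,\delta)$-laminate with $\kappa(D_0)\le CL/\delta$.
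\end{lemma}

\begin{proof}
In this proof the constants depend only on $n$. We call a hypersurface \emph{$\delta$-separated} if its normal is $C$-Lipschitz for the geodesic distance, and the geodesic distance between $p$ and $q$ is at most $C|p-q|$ whenever $|p-q|\le c\delta$. We use three constructions.

\emph{Stacks.} A stack of $N'$ sheets with spacing $\delta$, where $N'\delta\le1/10$, consists of the hypersurfaces at distances $1+j\delta$, $1\le j\le N'$, from a closed cube. It is $\delta$-separated, and its sheets are flat over each face of the cube.

\emph{Necks.} Suppose that a hypersurface contains the two discs $\{|y'-q|\le4,\ y_n=a\pm s\}$, with $1\le s\le2$. To insert a neck at $q$ is to replace the parts of these discs with $|y'-q|<3$ by
\[
\big\{(3-|y'-q|)^2+(y_n-a)^2=s^2,\ |y'-q|\le3\big\}.
\]
The result is $C^{1,1}$, and the neck has principal curvatures bounded by $1$. In the plane a neck consists of two half circles, and a neck between two different closed curves merges them into one.

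\emph{Folds.} Fix a smooth radial function $b$ on $\R^{n-1}$ with $0\le b\le2$, $b=2$ for $|y'|\le4$ and $b=0$ for $|y'|\ge9$. Suppose that the sheets of a stack are at heights $j\delta$ over $|y'-q|\le10$, and let $2m\le N'$. A fold of order $2m$ at $q$ consists of two steps. First add $b(y'-q)$ to the height of every sheet with $j>m$. Then insert a neck at $q$ between sheets $j$ and $2m+1-j$, for each $j\le m$.

These necks have the same $a=1+(m+\frac12)\delta$, and radii $s=1+(m+\frac12-j)\delta$. Their profiles are thus concentric half circles, $\delta$ apart, and the sheets with $j>2m$ pass above them. Hence a fold keeps the hypersurface embedded and $\delta$-separated.

\medskip
\noindent\textbf{Case 1: $n\ge3$.}
Take a stack of $N=2^L$ sheets with spacing $\delta$ around a cube of side $60L$. Over one face, with coordinates centered at its midpoint, make a fold of order $2^i$ at $q_i=20i\,e_1$ for $i=1,\dots,L$.

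Since $n-1\ge2$, a path on a sheet can go around the removed discs at the cost of a bounded factor in length. From any point we can therefore reach the vicinity of $q_L$ by a path of length $CL$. Suppose that we are near $q_i$ on a sheet $j\le2^i$. If $j>2^{i-1}$, we pass through the neck to sheet $2^i+1-j\le2^{i-1}$. If $i>1$, we then move to $q_{i-1}$. Each such step has length at most $C$, and after $L$ steps we are on sheet $1$ near $q_1$.

So the hypersurface is connected, with geodesic diameter at most $CL$. By the Jordan--Brouwer theorem it bounds a domain $D_0$. As it is $\delta$-separated, $\kappa(D_0)\le CL/\delta$. The opposite face of the cube shows that $D_0$ is an $(N,\delta)$-laminate.

\medskip
\noindent\textbf{Case 2: $n=2$.}
We build a core curve of length at most $CL$ which passes $2L$ times through the same place. Then we take $L^2$ parallel copies of it and connect them.

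\emph{The core.} Let $\delta'=C_2L^2\delta$, with $C_2$ large. Take a stack of $2L$ curves with spacing $\delta'$ around a square of side $100$. Over the top side make two folds, of orders $2L$ and $2L-2$, at distance $20$ from each other. Their $2L-1$ necks link the curves along the chain
\[
2L,\ 1,\ 2L-2,\ 3,\ \dots,\ 2,\ 2L-1.
\]
The result is therefore a single Jordan curve. At distance $2$ below its bottom side, place the boundary of the $1$-neighborhood of a square of side $200L$, and join the two curves by a neck. We obtain a $\delta'$-separated Jordan curve $\Sigma$ of length at most $CL$. Choose coordinates in which the flat part over the far side of the large square is $\{|y_1|\le100L,\ y_2=0\}$ and $\Sigma\subset\{y_2\le0\}$.

\emph{Parallel copies.} For $1\le j\le L^2$, let $\Sigma_j=\{p+j\delta\nu(p):p\in\Sigma\}$, where $\nu$ is the outer normal of $\Sigma$. Since $\Sigma$ is $\delta'$-separated, it has a tubular neighborhood of width $c\delta'$. So for $C_2$ large the $\Sigma_j$ are Jordan curves with bounded curvature and length at most $CL$. They satisfy $\dist(\Sigma_i,\Sigma_j)=|i-j|\delta$. Two points of these curves at distance at most $L^2\delta$ lie over an arc of $\Sigma$ of length at most $CL^2\delta$.

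Over the left side of the small square the $\Sigma_j$ form $N=2L^3$ parallel segments, at least $\delta$ apart and of total width at most $CN\delta$. This part will not be changed.

\emph{Connecting the copies.} Fix a smooth $\chi\ge0$ with $\chi=1$ on $[-40,40]$ and support in $[-50,50]$. For $0\le i<L$ put
\[
q_i=(-1)^{i+1}20(i+1),\qquad a_{ji}=\Big\lfloor\frac{j-1-i}L\Big\rfloor+2-\frac jL\in[0,2].
\]
Replace the segment $\{|y_1|\le100L,\ y_2=j\delta\}$ of $\Sigma_j$ by the graph of
\[
\phi_j(t)=j\delta+\frac{4j}L\,\chi\Big(\frac tL\Big)+\sum_{i=0}^{L-1}a_{ji}\,b(t-q_i).
\]
The bumps have disjoint supports, contained in $|t|<25L$, and $j\le L^2$. Hence $|\phi_j'|+|\phi_j''|\le C$. Let $i(j)\in\{0,\dots,L-1\}$ be the residue of $j$ modulo $L$. Then
\[
\phi_{j+1}(t)-\phi_j(t)=\delta+\frac4L\,\chi\Big(\frac tL\Big)+b(t-q_{i(j)})-\frac1L\sum_{i=0}^{L-1}b(t-q_i).
\]
This gap is at least $\delta$ everywhere, and at least $2/L$ for $|t|\le40L$. For $|t-q_{i(j)}|\le4$ both graphs are horizontal and the gap is $2+2/L+\delta\in[2,4]$. Insert a neck at $q_{i(j)}$ between the curves $j$ and $j+1$, for each $1\le j<L^2$. We obtain a single Jordan curve $\Gamma_0$, of length at most $CL^3$, which bounds an $(N,\delta)$-laminate.

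\emph{The arc-chord constant.} Let $\beta_j\subset\Gamma_0$ be the $j$-th curve with the graph of $\phi_j$ over $|t|<25L$ removed. It is an arc of length at most $CL$. We claim that $\beta_j$ and $\beta_{j+1}$ are joined in $\Gamma_0$ by a path of length at most $CL$.

The graphs $j$ and $j+1$ are cut only by the necks numbered $j-1$, $j$ and $j+1$. If $j$ is even, then so is $i(j)$, because $L$ is even. So neck $j$ lies in $t<0$, while necks $j\pm1$ lie in $t>0$. Starting from $t=-25L$, we can follow graph $j$ to neck $j$, turn along a half circle and return on graph $j+1$. If $j$ is odd we start from $t=25L$. This proves the claim, and it follows that
\begin{equation}\label{betas}
d_{\Gamma_0}(p,q)\le CL|i-j|\qquad\text{for }p\in\beta_i,\ q\in\beta_j,\ i\ne j.
\end{equation}

Now let $p,q\in\Gamma_0$. If $|p-q|\ge L^2\delta$, then $d_{\Gamma_0}(p,q)\le CL^3\le CL|p-q|/\delta$. Suppose that $|p-q|<L^2\delta$, and note that $L^2\delta\le c/L$. In the half strip $\{|y_1|\le40L,\ y_2>0\}$ the curve is $(1/L)$-separated. So $d_{\Gamma_0}(p,q)\le C|p-q|$ if one of the two points lies in $\{|y_1|\le30L,\ y_2>0\}$.

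Otherwise $p\in\beta_i$ and $q\in\beta_j$ for some $i,j$. If $i=j$, the points lie on a short arc of $\beta_j$, and again $d_{\Gamma_0}(p,q)\le C|p-q|$. If $i\ne j$, then $|p-q|\ge c|i-j|\delta$, and \eqref{betas} gives $d_{\Gamma_0}(p,q)\le CL|p-q|/\delta$. Hence $\kappa(D_0)\le CL/\delta$.
\end{proof}

\subsection{Conclusion.}

Let $\delta$ be small. Take the largest even $L$ for which the number $N$ of Lemma \ref{laminate} satisfies $N\le c_0\delta^{-\sigma/(1+\sigma)}$. Then $N\ge c\,\delta^{-\sigma/(1+\sigma)}$ and $N\delta$ is small. Lemmas \ref{wiggle} and \ref{laminate} give a domain with
\[
\|T(1_D)\|_{\Cpm}\ge c\,\delta^{-\frac\sigma{1+\sigma}}A(D),\qquad
\kappa(D)\le\frac{CL}\delta\le
\begin{cases}
C\delta^{-\frac{3+4\sigma}{3(1+\sigma)}},& n=2,\\[2pt]
C\delta^{-1}\log(1/\delta),& n\ge3.
\end{cases}
\]
Let $\kappa$ be large, and let $C_3$ be a large constant. For $n\ge3$, the choice $\delta=C_3\kappa^{-1}\log\kappa$ gives $\kappa(D)\le\kappa$ and the lower bound $c\,\Phi(\kappa)A(D)$.

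For $n=2$, the choice $\delta=C_3\kappa^{-3(1+\sigma)/(3+4\sigma)}$ gives $\kappa(D)\le\kappa$ and the lower bound $c\,\kappa^{3\sigma/(3+4\sigma)}A(D)$. Taking instead $L=2$ and $\delta=C_3/\kappa$ gives $\kappa(D)\le\kappa$ and the lower bound $c\,\kappa^{\sigma^2/(1+\sigma)}A(D)$. The better of the two examples proves Theorem \ref{thmT}(3). \qed

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

Write $F=\|D\|_*$, $\Lambda=\|D\|_{\Lip}$ and $H=\|D\|_{\dot C^{1+\sigma}}$. Let $p=Z(\alpha)$ and $q=Z(\beta)$ lie in one chart, and put $\varepsilon=FH|\alpha-\beta|^\sigma\le F^{1+\sigma}H|p-q|^\sigma$. Every unit tangent vector at $p$ has the form $\nabla Z(\alpha)v$ with $|v|\le F$. For $\gamma\in[\alpha,\beta]$,
\[
|\nu(Z(\gamma))\cdot\nabla Z(\alpha)v|=|\nu(Z(\gamma))\cdot(\nabla Z(\alpha)-\nabla Z(\gamma))v|\le\varepsilon.
\]
If $\varepsilon\le1/2$, continuity in $\gamma$ gives $|\nu(q)-\nu(p)|\le2\varepsilon$. Otherwise $|\nu(q)-\nu(p)|\le2\le4\varepsilon$. Points not in a common chart are at least $\eta$ apart, so $\|\nu\|_{\Cs}\le4\mathcal N$. The bound for $T$ follows from Theorem \ref{thmT}(1).

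For $r\le\eta/2$, the set $\Gamma\cap B(x,r)$ lies in one chart and its preimage has diameter at most $2Fr$. Hence $|\Gamma\cap B(x,r)|\le C(F\Lambda r)^{n-1}$. For $r\ge r_D$ we also have $|\Gamma\cap B(x,r)|\le Cr^n/r_D$, by Section \ref{sub:S}. Taking the geometric mean as there, and using the total area for $r>\eta/2$, we get
\[
\Theta(D)\le C(F\Lambda)^{(n-1)(1-\sigma)}\mathcal N+C\eta^{1-n-\sigma}|\Gamma|.
\]
The bound for $S$ follows from \eqref{Sup}.

For a single parametrization of a planar curve, the first argument applied along the shorter arc gives $\|\nu\|_{\Cs}\le4F^{1+\sigma}H$. If $Z(\alpha)\in B(x,r)$, the preimage of $B(x,r)$ lies in $I=\{\beta:|\beta-\alpha|\le2Fr\}$. On $I$ we have $|Z'-Z'(\alpha)|\le\lambda:=H(2Fr)^\sigma$.

If $|Z'(\alpha)|\ge2\lambda$, the component of $Z'$ in the direction of $Z'(\alpha)$ is at least $|Z'|/3$ on $I$. Then $|\Gamma\cap B(x,r)|\le6r$. Otherwise $|Z'|\le3\lambda$ on $I$, and $|\Gamma\cap B(x,r)|\le12Fr\lambda$. Therefore
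\[
\Theta(D)\le6r_D^{-\sigma}+CF^{1+\sigma}H\le CF^{1+\sigma}H,
\]
and Theorems \ref{thmS} and \ref{thmT}(1) finish the proof. \qed

\end{document}
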